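# Axes in Helly graphs by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haettel proved that every automorphism of a Helly graph of finite combinatorial dimension $N$ is elliptic or hyperbolic. He also proved that a hyperbolic automorphism has an axis in a Helly subdivision and a rational translation length with denominator at most $2N$. We give a short, self-contained proof. It applies monotone maps of the real line to the values of extremal functions, and uses no cell structure. The same argument lowers the bound $2N$ to the optimal value $N$ and determines exactly which subdivisions contain an axis.

## 1. Introduction

A connected graph $X$ is *Helly* if every family of pairwise intersecting balls has a common vertex. We identify $X$ with its vertex set, equipped with the graph metric $d$. To exclude a trivial case, we assume that $X$ has at least two vertices.

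For $f\colon X\to\mathbb R$, put
$$f^*(x)=\sup_{y\in X}\,\bigl(d(x,y)-f(y)\bigr).$$
The *injective hull* of $X$ [I, D, L] is the set $E=\{f : f=f^*\}$ with the supremum metric $\|f-h\|$. It contains $X$ isometrically, via $x\mapsto d_x=d(x,\cdot)$. The *combinatorial dimension* of $X$ is the topological dimension of $E$.

For an integer $m\ge1$, let
$$E_m=\{f\in E : f(X)\subset\tfrac1m\mathbb Z\}.$$
We make $E_m$ a graph by joining points at distance $1/m$. Its graph metric is $m\|\cdot\|$ (see §2). The *$N$-th Helly subdivision* of $X$ is $X'_N=E_{2\cdot N!}$.

An automorphism $g$ of $X$ acts on functions by $gf=f\circ g^{-1}$, preserving $E$ and each $E_m$. Its *translation length* is
$$\tau=\lim_{n\to\infty}\frac{d(o,g^no)}{n}.$$
The limit exists by subadditivity and does not depend on the vertex $o$. We call $g$ *elliptic* if it stabilizes a clique, and *hyperbolic* if $n\mapsto g^no$ is a quasi-isometric embedding of $\mathbb Z$.

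We say that $g$ has a *combinatorial axis* in $E_m$ if some $f\in E_m$ with $gf\ne f$ satisfies $\|f-g^nf\|=|n|\,\|f-gf\|$ for all $n\in\mathbb Z$. The translates of a shortest edge path from $f$ to $gf$ then form an invariant bi-infinite geodesic.

### The known result

The following classification is the main theorem of [H1].

**Theorem 1 (Haettel).** *Let $X$ be a Helly graph of finite combinatorial dimension $N$. Every automorphism of $X$ is elliptic or hyperbolic. An elliptic automorphism fixes a vertex of $X'_N$. A hyperbolic automorphism has a combinatorial axis in $X'_N$, and its translation length is rational with denominator at most $2N$.*

A version first appeared in an early version of the paper [HO] of Haettel and Osajda, and the result is surveyed in [H2, §8]. Haettel also shows that an elliptic automorphism fixes a vertex of $X'_1$, and that a hyperbolic one has a power $g^a$, $1\le a\le 2N$, with an axis in $X'_1$ [H1, Propositions 5.1 and 5.4]. For general injective spaces, Abbott, Hagen, Petyt and Zalloum [AHPZ] construct quasi-axes, but do not obtain exact axes or rationality.

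The proof in [H1], which is the only approach I know of, has five stages:

1. It refines Lang's polyhedral structure on $E$ to a triangulation by orthoschemes.
2. It shows that the minimal displacement is attained, using linear systems on simplices and a determinant bound.
3. It obtains an axis from a theorem of Descombes and Lang on spaces with bicombings.
4. It bounds the denominator through a long analysis of minimal mean cycles in a graph with time-dependent edge lengths.
5. It moves the axis to a vertex by a separate argument.

### What is new

We prove the following stronger statement without any of these tools.

**Theorem 2.** *Let $g$ be an automorphism of a Helly graph $X$ of finite combinatorial dimension $N$. Then $\tau$ is rational. If $\tau=p/q$ in lowest terms, then $q\le N$, and there is $f\in E_{2q}$ such that*
$$\|f-g^nf\|=|n|\,\tau\qquad\text{for all } n\in\mathbb Z.$$
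*If $\tau=0$, then $g$ is elliptic. If $\tau>0$, then $g$ is hyperbolic.*

Since $q\le N$, we have $E_{2q}\subset X'_N$. So $f$ is a fixed vertex of $X'_N$ when $\tau=0$, and gives a combinatorial axis in $X'_N$ when $\tau>0$. Thus Theorem 2 contains all of Theorem 1.

The idea is that a function $f\in E$ takes at most $2N+2$ values modulo $1$. A pigeonhole argument then rounds $f$ to a function with bounded denominators, without increasing $\|f-gf\|$. The proof occupies §3 and §4. Section 2 recalls standard facts with their proofs, so that no result of [H1] is used.

In §5 we show that the bound $q\le N$ is optimal, and that a hyperbolic $g$ has an axis in $E_m$ exactly when $q$ divides $m$. In particular, $g^q$ has an axis in $X$ itself. To my knowledge these statements are also new. Finally, we recover Haettel's orthoscheme triangulation as a by-product.

The averaging in Step 1 of §4 is known: see [AHPZ, §2], where it is credited to Petyt's thesis. Lemma 5 uses the classical idea that a monotone circle map with a periodic orbit has rational rotation number. It is similar in spirit to the rationality of the circular chromatic number [V].

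## 2. Standard facts

The facts in this section come from [D], [L, §3] and [CCGHO, §4], and do not need finite dimension. Let
$$\Delta=\{f\colon X\to\mathbb R \;:\; f(x)+f(y)\ge d(x,y)\text{ for all }x,y\}=\{f: f^*\le f\}.$$
This is a convex set of nonnegative functions, and it contains $E$.

**(F1)** *For $f,h\in E$ we have $\|f-h\|=\sup(f-h)$. In particular, $\|d_x-f\|=f^*(x)=f(x)$.*

Indeed, $f\le h+c$ implies $f=f^*\ge h^*-c=h-c$.

**(F2)** *There is a $1$-Lipschitz retraction $\pi\colon\Delta\to E$ that commutes with automorphisms. Hence any $f,h\in E$ are joined by the geodesic $t\mapsto\pi((1-t)f+th)$.*

Following Dress, put $Qf=(f+f^*)/2$ for $f\in\Delta$. Then $Qf\le f$, and $Qf\in\Delta$ because $f(x)+f^*(y)\ge d(x,y)$ for all $x,y$. The map $Q$ is $1$-Lipschitz, equivariant, and the identity on $E$. The same therefore holds for the decreasing pointwise limit $\pi f=\lim Q^nf\in\Delta$. Finally, $\pi f\in E$ because
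$$(\pi f)^*\ge (Q^nf)^*=2Q^{n+1}f-Q^nf\longrightarrow\pi f.$$

**(F3)** *Every point of $E$ is within distance $\frac1{2m}$ of a point of $E_m$. The graph $E_m$ is Helly, with graph metric $m\|\cdot\|$. If $X$ is Helly, then $E_1=X$.*

First, every $\frac1m\mathbb Z$-valued $w\in\Delta$ dominates some $v\in E_m$. To see this, use Zorn's lemma to choose a minimal $\frac1m\mathbb Z$-valued $v\le w$ in $\Delta$. If $v(x)>v^*(x)$ for some $x$, then $v(x)>0$, since $v^*(x)\ge -v(x)$. We could then lower $v(x)$ by $\frac1m$ and stay in $\Delta$. So $v=v^*$.

Given $h\in E$, round its values to $\frac1m\mathbb Z$ to get $w$ with $h-\frac1{2m}<w\le h+\frac1{2m}$. Then $w(x)+w(y)>d(x,y)-\frac1m$, so $w\in\Delta$. By (F1), any $v\in E_m$ below $w$ satisfies $\|v-h\|\le\frac1{2m}$.

Next, let $f_i\in E_m$ and $r_i\in\frac1m\mathbb Z_{\ge0}$ satisfy $\|f_i-f_j\|\le r_i+r_j$ for all $i,j$. Then $w=\min_i(f_i+r_i)$ lies in $\Delta$, and any $v\in E_m$ below $w$ satisfies $\|v-f_i\|\le r_i$ for all $i$. The case of two balls shows, by induction on $k$, that points at distance $k/m$ are joined by a path of $k$ edges. The general case is then the Helly property.

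Finally, suppose that $X$ is Helly and $v\in E_1$. The balls $B(y,v(y))$ have a common vertex $x$. Then $d_x\le v$, so $v=d_x$ by (F1).

## 3. Rounding

From now on, $X$ is a Helly graph of finite combinatorial dimension $N$.

Call $\varphi\colon\mathbb R\to\mathbb R$ *admissible* if it is nondecreasing and odd, and $\varphi(t+1)=\varphi(t)+1$ for all $t$. For $f\in E$, put
$$S_f=\{n\pm f(x): n\in\mathbb Z,\ x\in X\}.$$

**Lemma 3.** *Let $f\in E$ and let $\varphi$ be admissible. If $\varphi$ is continuous, or if $S_f$ is finite modulo $1$, then $\varphi\circ f\in E$.*

*Proof.* Since $d$ is integer-valued,
$$(\varphi\circ f)^*(x)=\sup_y\varphi\bigl(d(x,y)-f(y)\bigr)=\varphi\Bigl(\sup_y\bigl(d(x,y)-f(y)\bigr)\Bigr)=\varphi(f(x)).$$
The middle equality holds because $\varphi$ is nondecreasing, and either $\varphi$ is continuous or the supremum is attained. ∎

**Lemma 4.** *Suppose that $f\in E$ takes values $t_1,\dots,t_k$ such that the $2k$ numbers $\pm t_i$ are distinct modulo $1$. Then $k\le N$. Consequently, $S_f$ has at most $2N+2$ classes modulo $1$.*

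*Proof.* Choose $\varepsilon>0$ so that the points $n\pm t_i$, $n\in\mathbb Z$, are more than $2\varepsilon$ apart. For $u\in[-\varepsilon,\varepsilon]^k$, let $\varphi_u$ send each point $n\pm t_i$ to $n\pm(t_i+u_i)$, and be affine between consecutive such points. Then $\varphi_u$ is continuous and admissible, so $\varphi_u\circ f\in E$. Moreover,
$$\|\varphi_u\circ f-\varphi_{u'}\circ f\|=\max_i|u_i-u_i'|.$$
Thus $E$ contains a $k$-dimensional cube, and $k\le N$.

For the last assertion, the classes in $S_f$ other than $0$ and $\frac12$ come in pairs $\{t,-t\}$, and there are at most $N$ such pairs. ∎

In particular, Lemma 3 applies to *every* $f\in E$ and *every* admissible $\varphi$. The key step is the following statement about real numbers.

**Lemma 5.** *Let $S\subset\mathbb R$ be a nonempty set with $S=-S=S+1$ and at most $M$ classes modulo $1$. Let $D\ge0$. Then there are an integer $1\le r\le M$ and an admissible map $\varphi\colon\mathbb R\to\frac1{2r}\mathbb Z$ such that, for all $s,t\in S$,*
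$$t-s\le D\quad\Longrightarrow\quad\varphi(t)-\varphi(s)\le D.$$

*Proof.* Start anywhere in $S$, and repeatedly jump from the current point $s$ to the largest point of $S$ that is at most $s+D$. By the pigeonhole principle, some consecutive terms $s_0,\dots,s_r$ of this sequence, with $1\le r\le M$, satisfy $a:=s_r-s_0\in\mathbb Z$. Clearly $a\le rD$. Define
$$\psi(t)=\sum_{i=0}^{r-1}\lceil t-s_i\rceil,\qquad \varphi(t)=\frac{\psi(t)-\psi(-t)}{2r}.$$
The function $\psi$ is nondecreasing and $\psi(t+1)=\psi(t)+r$, so $\varphi$ is admissible.

Let $s,t\in S$ with $t-s\le D$. Fix $i<r$ and put $n=\lceil s-s_i\rceil$. The point $t-n$ lies in $S$ and is at most $s_i+D$, so it is at most $s_{i+1}$. In other words,
$$\lceil t-s_{i+1}\rceil\le\lceil s-s_i\rceil.$$
Summing over $i$ and using $s_r=s_0+a$ gives $\psi(t)-\psi(s)\le a$. Replacing $(s,t)$ by $(-t,-s)$ gives $\psi(-s)-\psi(-t)\le a$. Adding the two inequalities yields $\varphi(t)-\varphi(s)\le a/r\le D$. ∎

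## 4. Proof of Theorem 2

For $f\in E$, write $\delta(f)=\|gf-f\|=\sup(gf-f)$. By the triangle inequality and (F1),
$$\bigl|\,\|f-g^nf\|-d(o,g^no)\,\bigr|\le 2f(o).\tag{1}$$
For $n\ge1$, it follows that $n\tau=\lim_k\|f-g^{nk}f\|/k$. Applying the triangle inequality again gives
$$n\tau\le\|f-g^nf\|\le n\,\delta(f).\tag{2}$$
So $\delta\ge\tau$ on $E$, and any $f$ with $\delta(f)=\tau$ satisfies $\|f-g^nf\|=|n|\tau$ for all $n\in\mathbb Z$.

**Step 1: $\inf_E\delta=\tau$.** The average $w_n=\frac1n\sum_{i=0}^{n-1}g^id_o$ lies in $\Delta$, and $gw_n-w_n=\frac1n(g^nd_o-d_o)$. By (F2),
$$\delta(\pi w_n)\le \frac{d(o,g^no)}n\longrightarrow\tau.$$

**Step 2: $\tau=p/q$ is rational, and the infimum is attained in $E_{2q}$.** Given $f\in E$, apply Lemma 5 with $S=S_f$ and $D=\delta(f)$. We obtain a point $\varphi\circ f\in E_{2r}$ with $r\le2N+2$. Taking $s=f(x)$ and $t=f(g^{-1}x)$ in that lemma shows that $\delta(\varphi\circ f)\le\delta(f)$.

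The infimum of $\delta$ may therefore be taken over $\bigcup_{r\le 2N+2}E_{2r}$. On this set, $\delta$ takes nonnegative rational values with bounded denominators. So the infimum is attained at some point $f_0$, and $\tau$ is rational. Write $\tau=p/q$ in lowest terms, with $q=1$ if $\tau=0$.

The admissible map
$$\rho(t)=\frac{\lfloor qt\rfloor+\lceil qt\rceil}{2q}$$
satisfies $\rho(t+\tau)=\rho(t)+\tau$. Put $f=\rho\circ f_0\in E_{2q}$. Applying $\rho$ to $gf_0\le f_0+\tau$ gives $gf\le f+\tau$. Hence $\delta(f)=\tau$.

**Step 3: the dichotomy.** If $\tau>0$, then $g$ is hyperbolic by (1) and (2). If $\tau=0$, then $gf=f$, so $g$ stabilizes
$$K=\{x\in X: f(x)\le\tfrac12\}.$$
This set is nonempty by (F1) and the case $m=1$ of (F3). It is a clique because $d(x,y)\le f(x)+f(y)$. So $g$ is elliptic.

**Step 4: $q\le N$.** We may assume that $\tau>0$. Choose an irrational $\theta\in(0,\tau)$. By (F2), there is $h\in E$ with
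$$\|f-h\|=\theta,\qquad\|h-gf\|=\tau-\theta.\tag{3}$$
The function $g^qf-f$ takes values in $\frac1{2q}\mathbb Z$, so it attains its supremum $q\tau$ at some vertex $x$. Now consider the chain
$$f,\ h,\ gf,\ gh,\ \dots,\ g^{q-1}h,\ g^qf.$$
Its total length is $q\tau$. Evaluation at $x$ is $1$-Lipschitz and increases by $q\tau$ along the chain, so it increases by the full length of each step. Therefore $h$ takes the $q$ values
$$t_i=h(g^{-i}x)=f(x)+\theta+\frac{ip}{q},\qquad 0\le i<q.$$
These are distinct modulo $1$, since $p$ and $q$ are coprime. Every sum $t_i+t_j$ is irrational, since $f(x)$ is rational. So the $2q$ numbers $\pm t_i$ are distinct modulo $1$, and Lemma 4 gives $q\le N$.

This proves Theorem 2, and with it Theorem 1. ∎

## 5. Complements

### The bound $q\le N$ is optimal

We use an example from [H1, §3]. Let $X=\mathbb Z^N$ with the $\ell^\infty$ metric, which is a Helly graph, and let
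$$g(x_1,\dots,x_N)=(x_2+1,x_3,\dots,x_N,x_1).$$
For $N=1$, read this as $g(x)=x+1$. Then $g^N$ is the translation by $(1,\dots,1)$, so $\tau=1/N$. The hull of $X$ embeds in the injective space $(\mathbb R^N,\ell^\infty)$, so its dimension is at most $N$. By Theorem 2, it is exactly $N$.

### Which subdivisions contain an axis

**Theorem 6.** *In Theorem 2, suppose that $\tau=p/q>0$. Then $g$ has a combinatorial axis in $E_m$ if and only if $q$ divides $m$. In particular, $g^q$ has a combinatorial axis in $X$ itself.*

*Proof.* If $v\in E_m$ gives an axis, then $\tau=\delta(v)\in\frac1m\mathbb Z$ by (1). So $q$ divides $m$.

Conversely, suppose that $q$ divides $m$. Take $f$, $h$ and $\theta$ as in (3). By (F3), there is $v\in E_m$ with $\|v-h\|\le\frac1{2m}$. Then
$$\|v-gf\|\le\tau-\theta+\tfrac1{2m},\qquad \|v-f\|<\theta+\tfrac1{2m}.$$
The second inequality is strict because its left side is rational and its right side is not. Hence
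$$\delta(v)\le\|v-gf\|+\|gf-gv\|<\tau+\tfrac1m.$$
Both $\delta(v)$ and $\tau$ lie in $\frac1m\mathbb Z$, so $\delta(v)\le\tau$. By (2), $v$ gives an axis.

For the last assertion, apply this with $m=1$ to $g^q$, whose translation length is the integer $p$. ∎

### The orthoscheme triangulation

We did not need the triangulation of [H1, §3], but it also follows quickly from Lemmas 3 and 4. Haettel's complex is the case $m=2\cdot n!$, $n\ge1$, of the next statement.

**Proposition 7.** *For every even $m$, the space $E$ has a simplicial structure with vertex set $E_m$ in which each $k$-simplex is isometric to the $\ell^\infty$ orthosimplex*
$$O_k=\{u\in\mathbb R^k:0\le u_1\le\dots\le u_k\le\tfrac1m\}.$$

*Proof.* Let $\Phi$ be the set of nondecreasing odd maps $\mathbb R\to\mathbb R$ that commute with translation by $\frac2m$. These maps are admissible because $m$ is even, and they fix $\frac1m\mathbb Z$ pointwise. Restriction identifies $\Phi$ with the set of nondecreasing self-maps of $[0,\frac1m]$ that fix both endpoints.

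For $f\in E$, put $C_f=\{\varphi\circ f:\varphi\in\Phi\}\subset E$. By Lemma 4, there are finitely many numbers $0<t_1<\dots<t_k<\frac1m$ such that each value of $f$ outside $\frac1m\mathbb Z$ has the form $c\pm t_i$ with $c\in\frac2m\mathbb Z$, and each $t_i$ occurs. The corresponding value of $\varphi\circ f$ is $c\pm u_i$, where $u_i=\varphi(t_i)$. So $u\mapsto\varphi\circ f$ is an affine isometry from $O_k$ onto $C_f$, and $f$ lies in the relative interior of $C_f$.

If $h\in C_f$ has coordinates $u$, then $C_h$ consists of the points with coordinates $(\chi(u_1),\dots,\chi(u_k))$, $\chi\in\Phi$. These points fill exactly the smallest face of $C_f$ containing $h$. Hence the family of affine simplices $\{C_f\}$ is closed under taking faces, and $C_h$ is its only member with $h$ in the relative interior. So the family is a simplicial complex with union $E$. Finally, $C_f$ is a single point exactly when $f\in E_m$. ∎
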